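\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rec}[thm]{Recall}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\sO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathrm H}
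\newcommand{\RR}{\mathrm R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Splitting Brauer Classes on Tame Stacks by a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Achenjang's theorem that $\RR^2c_*\Gm=0$ when $c\colon\cX\to X$ is the coarse space map of a locally Brauerless tame stack. If a Brauer class vanishes on the classifying stack of a stabilizer, we split it near that point on the smooth locus of an explicit determinantal hypersurface over $X$. The argument needs no noetherian hypothesis. A few more lines compute the stalks of $\RR^2c_*\Gm$ for every tame stack and give the converse of the theorem.
\end{abstract}

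\maketitle
\tableofcontents

\section{\bf Introduction}

On a scheme, every Brauer class is \'etale-locally trivial. On a stack $\cX$ with coarse space $c\colon\cX\to X$, a class can survive on every \'etale cover of $X$, since stabilizers can have projective representations which do not lift to linear ones. The sheaf $\RR^2c_*\Gm$ records such classes. Following Antieau and Meier's work \cite{AM} on the moduli stack of elliptic curves, Meier \cite{Mei} found a condition on the stabilizers of a Deligne--Mumford stack which makes this sheaf vanish. Achenjang \cite[Theorem A]{Ach} extended the criterion to tame stacks in the sense of \cite{AOV}, whose stabilizers may be non-reduced, and used it to compute Brauer groups of gerbes, root stacks and stacky curves. The purpose of this paper is to give a simpler proof of his theorem.

\begin{thma}[Achenjang]\label{thma:main}
Let $\cX$ be a tame algebraic stack over an arbitrary scheme, with coarse space $c\colon\cX\to X$. Suppose that $\cX$ is locally Brauerless (Definition \ref{defn:brauerless}). Then $\RR^2c_*\Gm=0$, and the following sequence is exact:
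\begin{multline}\label{es:main}
0\to\Pic X\to\Pic\cX\to\HH^0(X,\RR^1c_*\Gm)\to\HH^2(X,\Gm)\xrightarrow{c^*}\HH^2(\cX,\Gm)\\
\to\HH^1(X,\RR^1c_*\Gm)\to\ker\bigl(\HH^3(X,\Gm)\to\HH^3(\cX,\Gm)\bigr).
\end{multline}
\end{thma}
\begin{proof}
See Theorem \ref{thm:vanishing}.
\end{proof}

\begin{rem}
The idea is as follows. \'Etale-locally on $X$, a class $\alpha\in\HH^2(\cX,\Gm)$ has a twisted vector bundle $\sE$. An endomorphism of $\sE$ of corank one splits $\alpha$, because its cokernel is a twisted line bundle. The determinant of an endomorphism is a function on the \emph{coarse space}, so the equation $\det=0$ defines a scheme over $X$, and $\alpha$ vanishes above its smooth locus. It then suffices to find one smooth geometric point above each point of $X$. This is a question about a finite group scheme over an algebraically closed field.
\end{rem}

With a short additional argument, the proof computes the stalks in general.

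\begin{thma}\label{thma:stalk}
Let $\cX$ be any tame algebraic stack, with coarse space $c\colon\cX\to X$. Let $\xi$ be a point of $\cX$ over an algebraically closed field, and let $Q$ be the component group of its stabilizer. Then
\[(\RR^2c_*\Gm)_{c(\xi)}\cong\HH^3(Q,\Z).\]
In particular, $\RR^2c_*\Gm=0$ if and only if $\cX$ is locally Brauerless.
\end{thma}
\begin{proof}
Combine Theorem \ref{thm:vanishing} and Proposition \ref{prop:surjective}.
\end{proof}

\subsubsection*{\bf Comparison with the earlier proof}
The only earlier proof of Theorem \ref{thma:main} known to us which allows non-reduced stabilizers is that of \cite[Sections 2--4]{Ach}. It first refines the local structure theorem of \cite{AOV}. It then treats classifying stacks of diagonalizable groups by Hochschild cohomology, a descent spectral sequence and a theorem of Shatz on Ext sheaves. It passes to quotients by connected diagonalizable groups using a d\'evissage of nilpotents and proper base change for Artin stacks. Finally, a Hochschild--Serre spectral sequence joins this case to Meier's computation for constant groups.

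We use the structure theorem only as it is stated in \cite{AOV}, and we use none of the other tools just listed. The passage from a point to a neighborhood is made once, for all stabilizers, by the Jacobian criterion for a single polynomial. This also takes care of imperfect residue fields and of non-noetherian bases; the local computations of \cite[Propositions 4.3 and 4.4]{Ach} are stated for noetherian rings.

\begin{rem}
There is another reason to avoid proper base change. The proof of \cite[Proposition 4.3]{Ach}, in the version we have consulted, applies it to the sheaf $\Gm/p^n$ in residue characteristic $p$. The formation of this sheaf does not commute with passage to the closed fiber. For instance, on $B\mu_p$ over $\overline{\mathbb F}_p[[t]]$, the unit $1+t$ gives a nonzero section of $\Gm/p$ which becomes zero on that fiber. So this step appears to need a further argument. The proof below does not depend on it.
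\end{rem}

\subsubsection*{\bf Related work and borrowed ideas}
For Deligne--Mumford stacks, both theorems are essentially due to Meier \cite{Mei}; see also Bishop \cite[Corollary 2.12]{Bis}. Our main step, Proposition \ref{prop:spread}, is a degree two analogue of the fact that a vector bundle descends to $X$ when the stabilizers act trivially on its fibers (\cite[Theorem 10.3]{Alp}, \cite[Theorem B]{Ryd}). We take from those proofs the device of lifting sections from the classifying stack of a stabilizer.

The use of twisted sheaves follows de Jong \cite{dJ} and Lieblich \cite{Lie}, and Lemma \ref{lem:push} is the twisted form of a lemma of Gabber \cite[Chapter II]{Gab}. Lemma \ref{lem:det} adapts to stacks the classical fact that a central simple algebra is split by its reduced norm hypersurface; see Heuser \cite{Heu} and Saltman \cite{Sal}. The arguments of Section \ref{sect:BG} are standard in kind. In particular, the commutator pairing also appears in \cite[Section 3]{Ach}, and the comparison of $\HH^2(Q,k^\times)$ with $\HH^3(Q,\Z)$ in \cite{Mei}. What we add is the combination of these ideas in Proposition \ref{prop:spread}. No result of \cite{Ach} or \cite{Mei} is assumed.

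\subsubsection*{\bf Paper organization}
Section \ref{sect:background} states the facts about tame stacks and twisted sheaves that we need. Section \ref{sect:BG} treats classifying stacks over an algebraically closed field. Section \ref{sect:vanishing} proves Theorem \ref{thma:main}, and its last subsection completes the proof of Theorem \ref{thma:stalk}.

\subsection{Conventions}
\begin{itemize}
\item Cohomology is lisse-\'etale on stacks and \'etale on algebraic spaces. For an abstract group, it is group cohomology with trivial action on the coefficients.
\item The letter $k$ always denotes an algebraically closed field.
\item An \emph{\'etale neighborhood} of $x\in X(k)$ is an \'etale map $X'\to X$ together with a lift of $x$ to $X'(k)$.
\item The order $\#G$ of a finite locally free group scheme $G$ is its degree over the base.
\end{itemize}

\section{\bf Background on tame stacks \& twisted sheaves}\label{sect:background}

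\subsection{Tame stacks}
Let $\cX$ be an algebraic stack, locally of finite presentation over a scheme and with finite inertia. By the Keel--Mori theorem it has a coarse space $c\colon\cX\to X$, whose formation commutes with \'etale base change on $X$. One has $c_*\sO_\cX=\sO_X$, and $X(k)$ is the set of isomorphism classes in $\cX(k)$. The stack is \emph{tame} if $c_*$ is exact on quasi-coherent sheaves \cite[Definition 3.1]{AOV}.

\begin{rec}\label{rec:tame}
We use two results from \cite{AOV}.
\begin{enumerate}
\item If $\cX$ is tame, then $\underline{\Aut}(\xi)$ is linearly reductive for all $\xi\in\cX(k)$. Moreover, \'etale-locally on $X$ one has $\cX\cong[V/H]$, where $V$ is a finite, finitely presented $X$-scheme and $H$ is a finite locally free linearly reductive $X$-group scheme \cite[Theorem 3.2]{AOV}.
\item If $G$ is a finite linearly reductive $k$-group scheme, then its identity component is diagonalizable and its component group has order invertible in $k$ \cite[Section 2]{AOV}.
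\end{enumerate}
\end{rec}

\begin{defn}\label{defn:brauerless}
A tame stack $\cX$ is \emph{locally Brauerless} if, for all $k$ and all $\xi\in\cX(k)$, the component group $Q$ of $\underline{\Aut}(\xi)$ satisfies $\HH^3(Q,\Z)=0$.
\end{defn}

This is equivalent to \cite[Definitions 4.5 and 4.13]{Ach}. Those definitions use separably closed fields, but passing to the algebraic closure does not change $Q$. They also ask for a diagonalizable identity component, which tameness provides.

\subsection{Twisted sheaves}
Let $\cY$ be an algebraic stack and let $\alpha\in\HH^2(\cY,\Gm)$. Fix a $\Gm$-gerbe $\cG\to\cY$ with class $\alpha$. A quasi-coherent sheaf on $\cG$ has \emph{weight} $d$ if the band $\Gm$ acts on it through $\lambda\mapsto\lambda^d$. We call a sheaf of weight $1$ a \emph{twisted sheaf on $\cY$}. For a stack $\cY'$ over $\cY$, twisted sheaves on $\cY'$ are defined using the gerbe $\cG\times_\cY\cY'$.

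\begin{rec}\label{rec:twisted}
The following facts are standard; see \cite[Section 3.1]{Lie} and \cite[Chapter 12]{Ols}.
\begin{enumerate}
\item Pullback identifies quasi-coherent sheaves on $\cY$ with sheaves of weight $0$ on $\cG$. In particular, $\cG$ and $\cY$ have the same global functions, and the sheaf of homomorphisms between two twisted vector bundles is a vector bundle on $\cY$.
\item One has $d\alpha=0$ if and only if $\cG$ carries a line bundle of weight $d$. Indeed, such a bundle is a morphism of gerbes $\cG\to B\mathbb G_{m,\cY}$ which is the $d$th power map on bands.
\end{enumerate}
\end{rec}

\begin{lemma}\label{lem:push}
Let $f\colon\cY'\to\cY$ be finite locally free of degree $d$, and suppose that $f^*\alpha=0$, so that $\cY'$ has a twisted line bundle $\sM$. Then $f_*\sM$ is a twisted vector bundle of rank $d$, whose formation commutes with any base change. Moreover, $d\alpha=0$.
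\end{lemma}
\begin{proof}
The first claim holds because $\cG\times_\cY\cY'\to\cG$ is finite locally free of degree $d$ and is the identity on bands. The second holds because $\det f_*\sM$ is a line bundle of weight $d$.
\end{proof}

\section{\bf Classifying stacks over an algebraically closed field}\label{sect:BG}

\begin{setup}
Let $G$ be a finite linearly reductive $k$-group scheme with identity component $\Delta$, and let $Q=G(k)$ be its component group. Since $k$ is algebraically closed, we can also regard $Q$ as the constant subgroup scheme $G_{\mathrm{red}}\subset G$. The group $\Delta$ is trivial in characteristic $0$ and has $p$-power order in characteristic $p>0$. So $\#\Delta$ and $\#Q$ are coprime, by Recall \ref{rec:tame}(2).
\end{setup}

\begin{lemma}\label{lem:connected}
$\HH^2(B\Delta,\Gm)=0$.
\end{lemma}
\begin{proof}
Any $\Gm$-gerbe over $B\Delta$ is trivial on the cover $\Spec k\to B\Delta$. Hence it is $BD$ for a central extension $1\to\Gm\to D\to\Delta\to1$. The commutator of $D$ induces a bimultiplicative map $\Delta\times\Delta\to\Gm$, that is, a homomorphism from $\Delta$ to its Cartier dual. The source is connected and the target is \'etale, so this homomorphism is trivial and $D$ is commutative.

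Lemma \ref{lem:push}, applied to the same cover, gives a nonzero finite-dimensional representation of $D$ of weight $1$. Irreducible representations of a commutative affine group scheme over $k$ have dimension one \cite[Section 9.4]{Wat}. So an irreducible subrepresentation is a twisted line bundle, and the gerbe is trivial.
\end{proof}

\begin{prop}\label{prop:BG}
The restriction map $\HH^2(BG,\Gm)\to\HH^2(BQ,\Gm)=\HH^2(Q,k^\times)$ is injective, and $\HH^2(Q,k^\times)\cong\HH^3(Q,\Z)$.
\end{prop}
\begin{proof}
A class in the kernel vanishes on $BQ$, and it vanishes on $B\Delta$ by Lemma \ref{lem:connected}. These are finite locally free covers of $BG$, of coprime degrees $\#\Delta$ and $\#Q$. By Lemma \ref{lem:push} both degrees kill the class, so it is zero.

The group $k^\times$ is divisible, so it is the direct sum of a $\Q$-vector space and its torsion subgroup $\bigoplus_{\ell\ne\operatorname{char}k}\Q_\ell/\Z_\ell$. A module on which $\#Q$ is invertible has no higher cohomology, and $\#Q$ is invertible in $k$. Hence $\HH^2(Q,k^\times)\cong\HH^2(Q,\Q/\Z)\cong\HH^3(Q,\Z)$.
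\end{proof}

\section{\bf The vanishing theorem}\label{sect:vanishing}

\subsection{Splitting a class by a determinant}

\begin{lemma}\label{lem:det}
Let $\cY$ be an algebraic stack, let $R=\Gamma(\cY,\sO_\cY)$, and let $\alpha\in\HH^2(\cY,\Gm)$. Let $b_1,\dots,b_r$ be endomorphisms of a twisted vector bundle $\sE$ of rank $n\ge1$, and put
\[P=\det(t_1b_1+\dots+t_rb_r)\in R[t_1,\dots,t_r].\]
Let $U$ be the open subscheme of the hypersurface $\{P=0\}\subset\A^r_R$ on which some $\partial P/\partial t_j$ is invertible. Then $U$ is smooth over $R$, and $\alpha$ vanishes on $\cY\times_RU$.
\end{lemma}
\begin{proof}
The coefficients of $P$ lie in $R$ by Recall \ref{rec:twisted}(1), and $U$ is smooth by the Jacobian criterion. Over $\cY\times_RU$, consider the endomorphism $\varphi=\sum t_jb_j$ of the pullback of $\sE$. It suffices to show that the twisted sheaf $\coker\varphi$ is a line bundle. This can be checked smooth-locally on the gerbe, where the $b_j$ are matrices. Jacobi's formula
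\[\partial P/\partial t_j=\tr\bigl(\adj(\varphi)\,b_j\bigr)\]
shows that the minors of $\varphi$ of size $n-1$ generate the unit ideal. So locally one of them is a unit, and row and column operations bring $\varphi$ to the form $\operatorname{diag}(1,\dots,1,\delta)$. As $\det\varphi=P=0$, we have $\delta=0$. Thus $\coker\varphi$ is locally free of rank one.
\end{proof}

\begin{setup}\label{set:point}
From now on, $\cX$ is a tame stack with coarse space $c\colon\cX\to X$. We fix $\xi\in\cX(k)$ and put $x=c(\xi)$, $G=\underline{\Aut}(\xi)$ and $Q=G(k)$. We write $i\colon BG\to\cX$ for the map defined by $\xi$.
\end{setup}

\begin{prop}\label{prop:spread}
Let $\alpha\in\HH^2(\cX,\Gm)$ satisfy $i^*\alpha=0$. Then $\alpha$ vanishes on $\cX\times_XX'$ for some \'etale neighborhood $X'$ of $x$.
\end{prop}
\begin{proof}
We may replace $X$ by an \'etale neighborhood of $x$; this does not change $G$. By Recall \ref{rec:tame}(1), we may therefore assume that $X=\Spec R$ and $\cX=[V/H]$, with $H$ of constant order $n$. Then $R=\Gamma(\cX,\sO_\cX)$, and $\pi\colon V\to\cX$ is finite locally free of degree $n$. The finite morphism $V\to X$ has no higher direct images in the \'etale topology \cite[Tag 03QP]{SP}. So, passing to a further affine neighborhood, we may assume that $\pi^*\alpha=0$. Choose a twisted line bundle $\sM$ on $V$, and let $\sE=\pi_*\sM$ be the twisted vector bundle of Lemma \ref{lem:push}.

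Let $\rho\colon Z\to BG$ be the pullback of $\pi$ along $i$. Then $Z\cong H_k/G$ is the orbit in $V_k=V\times_X\Spec k$ of a lift of $\xi$. The map $Z\to V_k$ is a monomorphism of finite $k$-schemes, hence a closed immersion. By descent, $BG\to\cX\times_X\Spec k$ is a closed immersion as well.

\begin{enumerate}
\item \emph{Claim: $i^*\sE=\sL\oplus\sN$, with $\sL$ of rank one.}

Since $i^*\alpha=0$, there is a twisted line bundle $\sL$ on $BG$. The twisted line bundles $\sM|_Z$ and $\rho^*\sL$ differ by an element of $\Pic Z$, which is zero because $Z$ is finite over $k$. Base change and the projection formula give
\[i^*\sE\cong\rho_*\rho^*\sL\cong\sL\otimes\rho_*\sO_Z.\]
The inclusion $\sO_{BG}\subset\rho_*\sO_Z$ splits because $G$ is linearly reductive, and the claim follows.

\smallskip
\item \emph{Claim: the restriction map $\End(\sE)\otimes_Rk\to\End(i^*\sE)$ is surjective.}

Let $\sF$ be the sheaf of endomorphisms of $\sE$, which is an ordinary vector bundle on $\cX$. The closed immersion above gives a surjection $\sF\otimes_Rk\to i_*i^*\sF$. On quasi-coherent sheaves, $\Gamma(\cX,-)$ is the functor of $H$-invariants. It commutes with direct sums, and it is exact by tameness. So it preserves this surjection, and a free presentation of the $R$-module $k$ shows that $\Gamma(\cX,\sF\otimes_Rk)=\Gamma(\cX,\sF)\otimes_Rk$.
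\end{enumerate}

By the two claims, there are $b_1,\dots,b_r\in\End(\sE)$ and $a,a'\in k^r$ such that $\sum a_j\,i^*b_j$ is the projector onto $\sN$ and $\sum a'_j\,i^*b_j$ is the projector onto $\sL$. Form $P$ and $U$ as in Lemma \ref{lem:det}. In $k[s]$ we have
\[P(a+sa')=\det\bigl(s\cdot\mathrm{id}_\sL\oplus\mathrm{id}_\sN\bigr)=s.\]
So $P$ vanishes at $a$ and one of its partial derivatives does not. In other words, $a$ is a $k$-point of $U$ above $x$. A smooth morphism has sections \'etale-locally on its open image \cite[17.16.3]{EGA}, so some \'etale neighborhood $X'$ of $x$ admits an $X$-morphism to $U$. By Lemma \ref{lem:det}, $\alpha$ vanishes on $\cX\times_XU$, and hence on $\cX\times_XX'$.
\end{proof}

\subsection{Proof of Theorem \ref{thma:main}}

\begin{thm}\label{thm:vanishing}
In Setup \ref{set:point}, restriction along $BQ\to BG\to\cX$ gives an injection
\begin{equation}\label{eqn:stalk}
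(\RR^2c_*\Gm)_x\hookrightarrow\HH^2(Q,k^\times)\cong\HH^3(Q,\Z).
\end{equation}
If $\cX$ is locally Brauerless, then $\RR^2c_*\Gm=0$ and \eqref{es:main} is exact.
\end{thm}
\begin{proof}
The stalk is the colimit of the groups $\HH^2(\cX\times_XX',\Gm)$ over the \'etale neighborhoods $X'$ of $x$. It injects into $\HH^2(BG,\Gm)$ by Proposition \ref{prop:spread}, so Proposition \ref{prop:BG} gives \eqref{eqn:stalk}.

Every point of $X$ over an algebraically closed field lifts to $\cX$. Thus, if $\cX$ is locally Brauerless, all stalks of $\RR^2c_*\Gm$ are zero. Since $c_*\Gm=\Gm$, the sequence of low degree terms of the Leray spectral sequence for $c$ is then \eqref{es:main}.
\end{proof}

\subsection{The converse}
Theorem \ref{thma:main} is now proved. The next statement is needed only for Theorem \ref{thma:stalk}.

\begin{prop}\label{prop:surjective}
The map \eqref{eqn:stalk} is surjective.
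\end{prop}
\begin{proof}
Assume again that $X$ is affine and $\cX=[V/H]$. Let $A$ be the strict henselization of $X$ at $x$, and take all $k$-points to lie above $x$. A finite $A$-scheme $Y$ is a disjoint union of local schemes, each with exactly one $k$-point. So $Y$ maps to the constant $A$-scheme on the set $Y(k)$, functorially and compatibly with products. Applied to $V_A$ and $H_A$, this gives a morphism $g$ from $\cX_A$ to the constant stack on the finite groupoid $[V(k)/H(k)]$. This is the groupoid of lifts of $x$ to $\cX$, so it is connected with automorphism group $Q$. Hence $g$ is a morphism $\cX_A\to BQ_A$. By construction, its composite with $BQ_k\to\cX_A$ is the natural map $BQ_k\to BQ_A$.

Let $q=\#Q$. Any $\beta\in\HH^2(Q,k^\times)$ is killed by $q$, so by the Kummer sequence it is represented by a cocycle with values in $\mu_q(k)$. Since $q$ is invertible in $A$, we have $\mu_q(A)=\mu_q(k)$. The cocycle therefore defines a class $\tilde\beta\in\HH^2(BQ_A,\Gm)$, and $g^*\tilde\beta$ restricts to $\beta$. By finite presentation, both $g$ and the cocycle are defined over some \'etale neighborhood of $x$. So $\beta$ comes from the stalk.
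\end{proof}

\end{document}
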